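# The exact range of the omitting types theorem in transition algebra, and Lindström's theorem at singular cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hashimoto and Găină proved an omitting types theorem for fragments of transition algebra in signatures of power α. It requires α^|X| ≤ α for the set X of variables of a type, and it requires compactness when α > ω. We replace the first hypothesis by |X| < cf α and show that this bound is exact. We then prove in ZFC that compactness cannot be dropped at any uncountable α. More generally, for each uncountable α, the α-omitting types theorem characterizes first-order logic among regular logics with finite occurrence. Lindström proved this for regular α in 1978, and we prove it for singular α. We also determine how many types can be omitted when α is singular or α^{<α} = α.

## 1. Introduction

### Setting

We work in ZFC. A signature Σ of transition algebra (TA) consists of sorts, function symbols and labels, and |Σ| denotes their total number. A model is a many-sorted algebra, possibly with empty carriers, in which each label is a binary relation on each sort.

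*Actions* are built from labels by composition (;), union (∪) and reflexive transitive closure (∗). *Sentences* are built from equations t = t′ and transitions a(t,t′) by ¬, finite ∨ and ∃.

A *fragment* is obtained by discarding some operators and restricting the signatures, while still allowing new constants to be added. We always retain ¬, which the proof in [HG] also uses. Star-free fragments translate into many-sorted first-order logic, so they are compact.

A *type* is a set T of Σ[X]-sentences, where X is a set of variables, possibly infinite. A model *realizes* T if some assignment of X satisfies T. Otherwise it *omits* T.

Let α be an infinite cardinal. Following [HG], T is **α-isolated** over a set of sentences Φ if there are

- a set D of fewer than α new constants,
- a set Γ of fewer than α sentences of Σ[D] such that Φ ∪ Γ has a Σ[D]-model, and
- a substitution u of ground Σ[D]-terms for X,

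such that Φ ∪ Γ ⊨ u(T). The definition printed in [HG] asks for "T ∪ Γ" to be satisfiable, but its proofs use Φ ∪ Γ, as we do.

For regular α, let cov_α be the least number of nowhere dense sets that cover 2^α. The basic open sets here are [s] = {x : s ⊂ x}, for s ∈ 2^{<α}. Thus cov_ω is the covering number of the meagre ideal.

### Best previous results

The classical α-omitting types theorem concerns first-order logic and types in finitely many variables [CK, §2.2]. Găină, Badia and Kowalski [GBK] extended it to hybrid-dynamic logics. The theorem we improve is the following.

> **Omitting Types Theorem of [HG].** Let Σ have power α, and suppose that α = ω or that the fragment is compact. Let Φ be satisfiable, and let T_i (i < α) be types that are not α-isolated over Φ, in sets of variables X_i with α^|X_i| ≤ α. Then some model of Φ omits every T_i.

As [HG] observes, α^|X| ≤ α implies |X| < cf α, and the converse holds under GCH.

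In the opposite direction, Lindström [L] showed that first-order logic is maximal with the α-omitting types property when α is uncountable and **regular**. Caicedo and Iovino [CI, Corollary 4.7] extended this to [0,1]-valued logics, again for regular α. For certain hybrid-dynamic fragments, [GBK] derives compactness from omitting types in uncountable signatures. I know of no earlier converse at singular α.

For countable first-order theories, cov_ω is the known threshold for the number of types that can be omitted [N, CF].

### Results

**Theorem A.** Suppose that α = ω or that the fragment is compact. Let |Σ| ≤ α and let Φ be satisfiable. Let T_i (i < ν) be types that are not α-isolated over Φ, in sets of variables X_i with **|X_i| < cf α**. Assume that either

1. ν ≤ α, or
2. α^{<α} = α and ν < cov_α.

Then Φ has a model of size at most α that omits every T_i.

For example, at α = ℵ₁ this omits types in countably many variables. The theorem of [HG] does so only under CH.

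**Theorem B.** Let α be **any** uncountable cardinal. Let 𝓛 be TA, or any regular logic with finite occurrence that is more expressive than first-order logic. Then there are a one-sorted signature of size α, a satisfiable 𝓛-theory Φ and a single type T(x), both of size at most α, such that T is not α-isolated over Φ and yet every model of Φ realizes T. For TA, the example is first-order apart from one occurrence of ∗.

Regular logics are defined in Section 5.

**Theorem C.** In each case below there are a satisfiable first-order theory in a signature of size α and a family of types, none α-isolated, such that every model of the theory realizes a member of the family.

1. For every infinite α: one type in cf α variables.
2. For singular α: α⁺ types without variables.
3. For α^{<α} = α: cov_α types without variables.

Together these theorems give the following classification.

**Corollary.** Consider a fragment of TA that has all signatures and the operators ¬, ∨, ∃. Let μ ≥ 1. The α-omitting types theorem for α types, each in at most μ variables, holds **if and only if**

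  μ < cf α, and either α = ω or the fragment is star-free.

When it holds, the least number of types for which it fails is α⁺ if α is singular, and cov_α if α^{<α} = α.

The main new results are the exact bound on variables (Theorems A and C(1)) and the singular case of Theorem B. For regular α, Theorem B is Lindström's theorem, or for TA an easy variant of it. At α = ω, the statements about cov_α are the known ones transferred to TA. I do not determine the optimal *number* of types when α is regular and α^{<α} > α.

The singular case of Theorem B rests on a dichotomy, Lemma 4.3. Either a failure of compactness can be moved up to a successor cardinal above cf α, or a covering property holds below α. Each alternative produces a type that cannot be omitted.

## 2. Proof of Theorem A

We use a Henkin construction in which constants are added only when needed, as in [HG]. The construction in [HG] enumerates all substitutions for X_i, which is why it needs α^|X_i| ≤ α. We enumerate only their finite parts.

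Fix a set C containing α new constants of each sort. A *condition* is a pair p = (D_p, Γ_p) such that

- D_p ⊆ C, and Γ_p is a set of Σ[D_p]-sentences;
- both sets have size less than α;
- Φ ∪ Γ_p has a Σ[D_p]-model.

Conditions are ordered by inclusion in both coordinates. Write p ⊨ φ if every Σ[D_p]-model of Φ ∪ Γ_p satisfies φ. Taking reducts shows that p ⊨ φ persists when p is extended.

Because sorts may be empty, limits of conditions need a short argument.

**Lemma 2.1.** In a compact fragment, the union (D, Γ) of a nonempty chain of conditions is a condition, provided |D|, |Γ| < α.

*Proof.* By compactness over Σ[D], it suffices to give Φ ∪ Γ_p a Σ[D]-model for each p in the chain. For that we need a Σ[D_p]-model of Φ ∪ Γ_p in which the sort of every constant in D is nonempty.

If the fragment has ∃, add the sentence ∃x (x = x) for each such sort. Every finite part of the resulting set holds in the reduct of a model of a later condition. Now apply compactness over Σ[D_p].

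If the fragment lacks ∃, take a model of Φ ∪ Γ_p and add one element to each sort. Add no transitions, and extend the functions arbitrarily. The values of ground terms and the action relations between old elements do not change. Hence no sentence changes its truth value. ∎

### Tasks

A *witness set* for a sentence φ is a set of the following form, where r̄, r, r_k are ground terms:

- {χ(r̄)}, if φ is ∃ȳ χ(ȳ);
- {a(t,r), b(r,t′)}, if φ is (a;b)(t,t′);
- {t = r₀, a(r₀,r₁), …, a(r_{n−1},r_n), r_n = t′} for some n ≥ 0, if φ is a∗(t,t′);
- ∅, in all other cases.

For finite Y ⊆ X_i, let T_i↾Y consist of the members of T_i whose free variables lie in Y. There are two kinds of *tasks*. We specify when an extension p ≤ q *performs* each of them.

- **Task φ**, for a Σ[C]-sentence φ. If φ is a Σ[D_p]-sentence, then Γ_q must contain ¬φ, or contain φ together with a witness set for φ.
- **Task (i,Y,u)**, for i < ν, a finite Y ⊆ X_i, and a substitution u of ground Σ[C]-terms for Y. If all values of u are Σ[D_p]-terms, then either p ⊨ u(T_i↾Y), or Γ_q must contain ¬u(ψ) for some ψ ∈ T_i↾Y.

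There are at most max(α,ν) tasks. From any condition, any task can be performed by adding finitely many constants and sentences. For the first kind, take a model of the condition and name the required witnesses by fresh constants. For the second kind, use the definition of ⊨.

**Lemma 2.2.** There is an increasing chain of conditions (p_β)_{β<α} such that each task is performed by p_β ≤ p_{β+1} for cofinally many β.

*Proof.* Start with p₀ = (∅,∅) and take unions at limits. If α = ω there are no limit stages, so compactness is not needed.

Suppose ν ≤ α. List the tasks in order type α, each cofinally often, and perform them in turn by finite additions. Then p_β is finite for finite β and has size at most |β| for infinite β. So Lemma 2.1 applies at limits.

Now suppose α^{<α} = α < ν < cov_α. Then α is regular and there are at most α conditions. List them as (q_β)_{β<α}, each cofinally often. For x ∈ 2^α define a chain by setting p_{β+1} = q_β if x(β) = 1 and q_β ≥ p_β, and p_{β+1} = p_β otherwise. Regularity and Lemma 2.1 handle the limits. Note that p_β depends only on x↾β.

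Fix a task and an ordinal η < α. The set of x whose chain performs the task at some step β ≥ η is open. It is also dense. Indeed, given s ∈ 2^γ, choose q ≥ p_γ performing the task, and choose β ≥ max(γ,η) with q_β = q. Extend s by zeros up to β and then by a 1.

These are at most ν dense open sets, so some x lies in all of them. Its chain is as required. ∎

### The model

Fix such a chain, and write p_β = (D_β, Γ_β). Put H = ⋃Γ_β and Σ_∞ = Σ[⋃D_β].

Any finitely many members of Φ ∪ H hold together in a model of some p_β. With the first kind of task, this gives the following facts.

- For each Σ_∞-sentence φ, exactly one of φ and ¬φ belongs to H.
- Φ ⊆ H.
- H contains a witness set for each of its members.
- If finitely many members of H entail φ over some Σ[D_β], then φ ∈ H.

By the last fact, the relation "(t = t′) ∈ H" is a congruence on ground Σ_∞-terms. Let M be the quotient algebra. Let a label ϱ relate [t] to [t′] exactly when ϱ(t,t′) ∈ H. This is well defined, and M has size at most α.

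By induction on actions, M ⊨ a(t,t′) if and only if a(t,t′) ∈ H. For composition and star, the forward direction uses closure under finite entailment, and the backward direction uses witness sets. For union, both directions follow from the first and last facts.

Induction on the number of connectives and quantifiers now gives M ⊨ φ if and only if φ ∈ H. The Boolean steps use the first and last facts. The step for ∃ uses witness sets, closure under finite entailment, and the fact that each element of M is the value of a term. In particular, M ⊨ Φ.

### The types are omitted

Suppose that an assignment of X_i realizes T_i in M. Choose terms representing its values. This gives a substitution u with u(T_i) ⊆ H.

For each finite Y ⊆ X_i, choose a step β_Y that performs the task (i,Y,u↾Y), late enough that all values of u↾Y are Σ[D_{β_Y}]-terms. Since u(T_i) ⊆ H, this step cannot put ¬u(ψ) into H for any ψ ∈ T_i. Therefore

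  p_{β_Y} ⊨ u(T_i↾Y).

The set X_i has fewer than cf α finite subsets. So some β < α lies above every β_Y. Then all values of u are Σ[D_β]-terms. Each member of T_i has only finitely many free variables, so p_β ⊨ u(T_i).

Thus D_β, Γ_β and u show that T_i is α-isolated, a contradiction. The Σ-reduct of M proves Theorem A. ∎

## 3. Proof of Theorem C

Put κ = cf α. For parts (1) and (2), use one sort, constants c_j and d_j for j < α, and no other symbols. Let

  Φ = {d_i ≠ d_j : i < j < α}.

**(1)** Let (λ_ξ)_{ξ<κ} be a cofinal sequence of ordinals below α, and put

  T = {x_ξ ≠ c_j : ξ < κ, j < λ_ξ}.

Every model of Φ has at least α elements, and each variable must avoid fewer than α of them. So every model realizes T.

Let D, Γ, u be a candidate for isolating T, and take a model of Φ ∪ Γ. Choose j such that c_j does not occur in Γ, and choose ξ with j < λ_ξ. The term u(x_ξ) is a constant. Reinterpret c_j as the value of that constant. The resulting model satisfies Φ ∪ Γ but not u(T).

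**(2)** We use Shelah's theorem on scales [S, Chapter II, Theorem 1.5]:

> For singular α there are a strictly increasing sequence (α_ξ)_{ξ<κ} of regular cardinals cofinal in α, and functions f_β ∈ ∏α_ξ for β < α⁺, with the following property. For every g ∈ ∏α_ξ there are β < α⁺ and ζ < κ such that g(ξ) < f_β(ξ) for all ξ ≥ ζ.

Discarding an initial segment, assume α₀ > κ. Put λ_ξ = sup_{η<ξ} α_η. Then λ_ξ < α_ξ, and the λ_ξ are cofinal in α. For β < α⁺ and ζ < κ, put

  T_{β,ζ} = {c_j ≠ d_{f_β(ξ)} : ζ ≤ ξ < κ, j < λ_ξ}.

None of these types is α-isolated. As in (1), choose c_j not occurring in Γ and ξ ≥ ζ with j < λ_ξ, and reinterpret c_j as d_{f_β(ξ)}.

In any model of Φ, define

  g(ξ) = sup{i < α_ξ : d_i = c_j for some j < λ_ξ}.

The set on the right has size at most λ_ξ, so g(ξ) < α_ξ. Take β and ζ for g from Shelah's theorem. The model then satisfies T_{β,ζ}.

**(3)** Use a constant c and labels ϱ_s for s ∈ 2^{<α}. Write q_s for ϱ_s(c,c). For each s and each γ < length(s), let Φ contain

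  q_s → q_{s↾γ} if s(γ) = 1, and q_s → ¬q_{s↾γ} if s(γ) = 0.

For x ∈ 2^α, let v_x be the valuation that makes q_s true exactly when s⌢1 ⊂ x. Each v_x satisfies Φ.

Conversely, given a model of Φ, define x recursively by letting x(γ) = 1 exactly when q_{x↾γ} holds. If q_s holds, then the axioms and induction on γ give s ⊂ x. Hence the valuation of the model is v_x.

Cover 2^α by cov_α nowhere dense sets N, and put

  T_N = {¬q_s : [s] ∩ N = ∅}.

If x ∈ N, then v_x satisfies T_N. So every model of Φ realizes some T_N.

To see that T_N is not α-isolated, let |Γ| < α, and take a model of Φ ∪ Γ with valuation v_x. Since α is regular, some β < α exceeds the length of every t for which ϱ_t occurs in Γ. Choose s ⊇ x↾β with [s] ∩ N = ∅, and choose y ⊃ s⌢1.

The valuations v_x and v_y agree on q_t whenever length(t) < β. So we can obtain v_y by reinterpreting only labels that do not occur in Γ. The new model satisfies Φ ∪ Γ ∪ {q_s}, and hence does not satisfy T_N. ∎

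## 4. Pinned cardinals

Fix an uncountable cardinal α. From now on signatures are one-sorted.

In this section, 𝓛 is any logic containing first-order logic in which each sentence depends on only finitely many symbols. We say that these symbols *occur* in the sentence. We shall add only constants, function symbols, binary relations and first-order axioms, so the arguments apply to TA.

Say that 𝓛 **fails at α** if there are Φ and T(x) as in Theorem B.

**Definition.** An infinite regular cardinal θ < α is **pinned** if there is an 𝓛-theory Ψ such that:

- Ψ and its signature have size at most α;
- the signature contains a binary relation < and constants e_i for i < θ;
- Ψ has a model of size at least α;
- in every model of Ψ, the relation < strictly linearly orders its field W, and (e_i)_{i<θ} is strictly increasing and cofinal in W.

This is a size-bounded form of the cofinal characterizability of Makowsky and Shelah [MS]. The aim of this section is the following result.

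**Proposition 4.0.** If some cardinal is pinned, then 𝓛 fails at α.

A function into θ is called *bounded* if its range is bounded below θ.

**Lemma 4.1.** Let θ be pinned. Suppose that 𝒢 is a family of at most α subsets of α such that:

(a) any fewer than α members of 𝒢 leave α points of α uncovered;

(b) every h: α → θ that is bounded on each member of 𝒢 is bounded.

Then 𝓛 fails at α.

*Proof.* Let Ψ pin θ. Add constants c_ξ for ξ < α and b_A for A ∈ 𝒢. Put

  Φ = Ψ ∪ {∃y (c_ξ < y) : ξ < α} ∪ {c_ξ < b_A : ξ ∈ A ∈ 𝒢},

  T(x) = {c_ξ < x : ξ < α}.

The theory Φ is satisfiable: interpret every c_ξ as e₀ and every b_A as e₁.

In a model of Φ, let h(ξ) be the least i with c_ξ < e_i. The element b_A shows that h is bounded on A. By (b), h is bounded, so some e_i realizes T.

Now let |Γ| < α and let t be a ground term, both possibly using new constants. Let M ⊨ Φ ∪ Γ. We find a model of Φ ∪ Γ in which t does not realize T. If t^M ∉ W, then M itself is such a model.

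Otherwise, use (a) to choose ξ such that neither c_ξ nor any b_A with ξ ∈ A occurs in Γ or t. Reinterpret c_ξ as t^M. For each A containing ξ, reinterpret b_A as an element of W above both t^M and its old value. This is possible because W has no last element. The new structure satisfies Φ ∪ Γ and c_ξ = t. Hence T is not α-isolated. ∎

The next lemma is a form of a known transfer principle. See Kunen and Prikry [KP] for ultrafilters and Lipparini [Li] for logics. We include a proof because we need the size bound.

**Lemma 4.2.** If θ is pinned and θ⁺ < α, then θ⁺ is pinned.

*Proof.* Let Ψ pin θ, and let M ⊨ Ψ have size at least α. For each δ < θ⁺, choose an injection f_δ: δ → θ. Expand M by

- constants d_β (β < θ⁺) naming distinct elements;
- the relation ≺ = {(d_β,d_δ) : β < δ};
- a function F with F(d_β,d_δ) = e_{f_δ(β)} for β < δ, and with value e₀ elsewhere.

Let Ψ′ be Ψ together with the first-order theory of this expansion. For δ < θ⁺ and i < θ, it contains the sentence

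  ∀y ( d_δ ≺ y → ∃w ∈ W ∀z ( z ≺ d_δ ∧ F(z,y) < e_i → F(z,d_δ) < w ) ).  (1)

Indeed, for ε > δ the set {β < δ : f_ε(β) < i} has size less than θ. Since θ is regular, f_δ is bounded on it.

Suppose that the d_β are not cofinal in the field of ≺ in some model of Ψ′. Then there is v with d_β ≺ v for all β. The values of F lie in W, where the e_i are cofinal. So for some i < θ the set

  A = {β < θ⁺ : F(d_β,v) < e_i}

has size θ⁺. Choose δ < θ⁺ with |A ∩ δ| = θ.

By (1) and the cofinality of the e_j, there is j < θ such that e_{f_δ(β)} < e_j for all β ∈ A ∩ δ. Thus f_δ injects a set of size θ into j, a contradiction. So Ψ′ pins θ⁺. ∎

Say that a family ℱ **θ-catches** a set Q if every Z ⊆ Q of size θ satisfies |Z ∩ A| = θ for some A ∈ ℱ.

The next lemma is the key step. Its recursion is inspired by Shelah's constructions of almost free families at successors of singular cardinals [S, Chapter II], but it uses no pcf theory.

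**Lemma 4.3 (dichotomy).** Let θ be pinned. Let λ > θ be a cardinal with cf λ = θ and λ⁺ < α. Then at least one of the following holds.

(i) Some family of at most λ⁺ subsets of λ, each of size less than λ, θ-catches λ.

(ii) λ⁺ is pinned.

*Proof.* Assume that (i) fails. For each δ < λ⁺, choose r_δ: δ → θ whose fibres all have size less than λ. This is possible because |δ| ≤ λ and cf λ = θ. For each i < θ, the set {γ < δ : r_δ(γ) < i} then has size less than λ.

We choose sets Z_β ⊆ λ of size θ by recursion on β < λ⁺. At stage β, consider the sets

  U(i,δ,β) = ⋃{Z_γ : γ < min(β,δ), r_δ(γ) < i}  (i < θ, δ < λ⁺).

There are at most λ⁺ of them, and each has size less than λ. Since (i) fails, we can choose Z_β meeting each of them in fewer than θ points.

Enumerate Z_β without repetition as {z_β(j) : j < θ}. Since θ is regular, there are ordinals s_i(β,δ) < θ such that

  z_β(j) ∈ U(i,δ,β) implies j ≤ s_i(β,δ).  (2)

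Let Ψ pin θ, and expand a model of Ψ of size at least α by

- constants d_β (β < λ⁺) naming distinct elements;
- the relation ≺ = {(d_β,d_δ) : β < δ};
- binary functions R and S_i (i < θ), where for β < δ we set R(d_β,d_δ) = e_{r_δ(β)} and S_i(d_β,d_δ) = e_{s_i(β,δ)}, and all other values are e₀.

Let Ψ′ be Ψ together with the first-order theory of this expansion. Whenever γ < β < λ⁺ and i, j < θ satisfy z_β(j) ∈ Z_γ, the theory Ψ′ contains

  ¬∃y ( d_β ≺ y ∧ R(d_γ,y) < e_i ∧ S_i(d_β,y) < e_j ).  (3)

To check this, suppose that y = d_δ with δ > β and r_δ(γ) < i. Then z_β(j) ∈ Z_γ ⊆ U(i,δ,β). By (2), the last conjunct in (3) is false.

Suppose that some model of Ψ′ has an element v with d_β ≺ v for all β < λ⁺. The e_i are cofinal in W. So for each β we can choose first i_β < θ and then j_β < θ with

  R(d_β,v) < e_{i_β} and S_{i_β}(d_β,v) < e_{j_β}.

The map β ↦ (i_β, z_β(j_β)) from λ⁺ to θ × λ is not injective. Take γ < β with the same image, and put i = i_γ = i_β and j = j_β. Then z_β(j) ∈ Z_γ, and y = v contradicts (3).

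Hence the d_β are cofinal in the field of ≺ in every model of Ψ′. So λ⁺ is pinned. ∎

**Lemma 4.4.** Let θ be an infinite regular cardinal with θ < κ = cf α < α. Suppose that alternative (i) of Lemma 4.3 holds for every cardinal λ ∈ (κ,α) of cofinality θ. Then some family of at most α subsets of α, each of size at most κ, θ-catches α.

*Proof.* We prove the following by induction on cardinals λ ∈ [κ,α].

> Every set Q of size at most λ is θ-caught by a family 𝒢(Q) of subsets of Q of size at most κ, where |𝒢(Q)| ≤ λ⁺, and |𝒢(Q)| ≤ λ if cf λ ≠ θ.

It suffices to treat Q = λ, since a family can be pulled back along an injection. For λ = κ, take {κ}.

Suppose λ > κ and cf λ ≠ θ. Every subset of λ of size θ has θ points below some η < λ. This is clear if cf λ > θ, and it follows from the regularity of θ if cf λ < θ. So ⋃_{η<λ} 𝒢(η) θ-catches λ. By induction, |𝒢(η)| ≤ max(|η|,κ)⁺ ≤ λ. The union therefore has size at most λ.

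Suppose λ > κ and cf λ = θ. Then λ < α, so there is a family ℱ as in (i). Each A ∈ ℱ has size less than λ, so by induction |𝒢(A)| ≤ λ. The family ⋃_{A∈ℱ} 𝒢(A) θ-catches λ and has size at most λ⁺.

Since cf α ≠ θ, the case λ = α gives the lemma. ∎

**Proof of Proposition 4.0.** Put κ = cf α. In each of three cases we find a pinned θ and a family 𝒢 as in Lemma 4.1. Note that a function into θ which is unbounded on a set is already unbounded on a subset of size θ.

*Case 1: α is regular.* Take any pinned θ, and let 𝒢 consist of the proper initial segments of α. Both (a) and (b) follow from the regularity of α and from θ < α.

*Case 2: α is singular, and some θ ∈ (κ,α) is pinned.* Choose regular cardinals α_ξ ∈ (θ,α), for ξ < κ, increasing to α. Partition α into κ blocks, and well-order the ξ-th block in type α_ξ. Let 𝒢 consist of all proper initial segments of blocks.

If μ < α, then μ members of 𝒢 leave α_ξ points uncovered in each block with α_ξ > μ. This gives (a).

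If h is bounded on each member of 𝒢, then it is bounded on each block, because α_ξ is regular and greater than θ. There are κ < θ blocks and θ is regular, so h is bounded. This gives (b).

*Case 3: α is singular, and no cardinal in (κ,α) is pinned.* Take a pinned θ, so that θ ≤ κ. Since α is a limit cardinal, κ⁺ < α. Lemma 4.2 therefore excludes θ = κ, and so θ < κ.

For every cardinal λ ∈ (κ,α) of cofinality θ we have λ⁺ < α, and λ⁺ is not pinned. Thus alternative (i) of Lemma 4.3 holds for λ. Let 𝒢 be the family given by Lemma 4.4. Its members have size at most κ < α, which gives (a).

Suppose that h: α → θ is unbounded. Choose Z = {ξ_i : i < θ} such that h(ξ_i) is strictly increasing in i. Then h is unbounded on every subset of Z of size θ. Some A ∈ 𝒢 contains such a subset, so h is unbounded on A. This gives (b). ∎

## 5. Proof of Theorem B

### Transition algebra

Use labels < and ϱ, and constants e_n for n < ω. Let Ψ say that < strictly linearly orders its field W, and let it contain

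  e_n < e_{n+1} and ∀y (ϱ(e_n,y) → y = e_{n+1}) for each n,

  ∀x (x ∈ W → ϱ∗(e₀,x)).

In every model of Ψ we have W = {e_n : n < ω}. Since elements may be added outside W, the theory has models of every infinite size. So ω is pinned, and Proposition 4.0 applies. All the sentences added in Section 4 are first-order, so ∗ occurs only once.

### Regular logics

We use the usual notion of a *regular logic* [E]. It contains first-order logic, and its satisfaction relation respects isomorphisms, reducts and renamings. It is closed under Boolean operations, first-order quantification, relativization and substitution. *Finite occurrence* means that each sentence belongs to a finite signature.

We use relativization and substitution only in the following form. Suppose that first-order formulas with a parameter w define a τ-structure N_w on a subset of a structure N. Then for each τ-sentence φ there is a formula φ^#(w), depending only on φ and the defining formulas, that expresses N_w ⊨ φ.

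Let 𝓛 be a regular logic with finite occurrence that does not fail at α. We show that every 𝓛-sentence is equivalent to a first-order sentence. With Proposition 4.0 available, we can follow the two-step plan of Lindström's proof [L].

**Step 1. Every finitely satisfiable set of fewer than α sentences is satisfiable.**

Suppose not, and let {φ_ξ : ξ < λ} be a counterexample of least cardinality λ < α. We may assume that its signature τ has size at most λ. Put θ = cf λ, and choose an increasing sequence of ordinals (λ_i)_{i<θ} cofinal in λ. By minimality of λ, there are τ-structures M_i ⊨ {φ_ξ : ξ < λ_i}.

Use a new signature with binary relations < and U, constants e_i for i < θ, and, for each symbol σ of τ, a symbol σ^# with one extra argument. Let N_w have universe {x : U(w,x)}, and let it interpret σ by σ^#(w,·). Let Ψ say that

- < strictly linearly orders its field W, and the e_i are strictly increasing;
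- for every w ∈ W, the universe of N_w is nonempty and closed under its functions, including its constants;
- ∀w (e_i < w → φ_ξ^#(w)), whenever ξ < λ_i.

This theory has size at most α. It has a model on any sufficiently large set: take W = {e_i : i < θ} and N_{e_i} ≅ M_i.

In any model of Ψ, an element w above all the e_i would give N_w ⊨ φ_ξ for every ξ < λ, which is impossible. So θ is pinned. By Proposition 4.0, 𝓛 fails at α, a contradiction.

**Step 2. Every sentence is equivalent to a first-order sentence.**

Suppose that φ, in a finite signature τ, is not. Let τ_a be τ with new constants a_ξ for ξ < α. Add a disjoint primed copy of τ_a and a unary predicate P.

For a τ_a-sentence χ, let χ⁰ be its relativization to P. Let χ¹ be the relativization of its primed copy to ¬P. Let Φ consist of

- axioms saying that P and ¬P are nonempty and closed under the unprimed and primed functions respectively, including constants;
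- φ⁰ and ¬φ¹;
- χ⁰ ↔ χ¹, for every first-order τ_a-sentence χ.

Put

  T(x) = {x ≠ a_ξ, x ≠ a′_ξ : ξ < α}.

If a model of Φ omitted T, then a_ξ ↦ a′_ξ would be an isomorphism between its two parts. But the two parts disagree on φ. Hence every model of Φ realizes T.

It remains to show that Φ is satisfiable and that T is not α-isolated. For E ⊆ α, let Φ_E consist of the axioms of Φ that mention a_η or a′_η only for η ∈ E.

*Claim.* Let |E|, |Γ| < α and let ξ ∈ α ∖ E. Suppose that Γ and a ground term t, both possibly using new constants, mention a_η or a′_η only for η ∈ E. If Φ_E ∪ Γ is satisfiable, then so is

  Φ ∪ Γ ∪ {t = a_ξ ∨ t = a′_ξ}.

*Proof of the claim.* Take M ⊨ Φ_E ∪ Γ. Assume that t^M ∈ P, the other case being symmetric. Interpret a_ξ as t^M.

Consider finitely many first-order formulas χ_k(x) in the signature τ ∪ {a_η : η ∈ E}. For each k, take whichever of χ_k and ¬χ_k holds of t^M in the P-part, and let χ(x) be the conjunction of these formulas. The axiom (∃x χ)⁰ ↔ (∃x χ)¹ belongs to Φ_E. So the other part contains a witness for the primed copy of χ, and we can interpret a′_ξ as that witness.

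It follows that Φ_{E∪{ξ}} ∪ Γ ∪ {t = a_ξ} is finitely satisfiable. Its size is at most |E| + |Γ| + ω < α, so by Step 1 it has a model.

In that model, interpret a_η as a_ξ and a′_η as a′_ξ for all η ∉ E ∪ {ξ}. The corresponding replacement of constants turns each axiom of Φ into an axiom of Φ_{E∪{ξ}}. So all of Φ holds, and the claim is proved.

The countable set Φ_∅ is finitely satisfiable. Indeed, φ is not equivalent to a Boolean combination of any finitely many first-order τ-sentences. So some model of φ and some model of ¬φ agree on those sentences, and we can take their disjoint union. By Step 1, Φ_∅ is satisfiable. The claim, with E = Γ = ∅ and t a new constant, now shows that Φ is satisfiable.

Finally, suppose that |Γ| < α, that Φ ∪ Γ is satisfiable, and that t is a ground term. Let E be the set of η such that a_η or a′_η occurs in Γ or t. Then |E| < α. The claim gives a model of Φ ∪ Γ in which t does not realize T. So T is not α-isolated.

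Thus 𝓛 fails at α, a contradiction. This proves Theorem B. ∎

**Remark.** Some bound on occurrence is necessary at singular α. If conjunctions of all sizes below α are allowed, then a type T(x) of size α is equivalent to a set of cf α formulas. It is therefore α-isolated whenever it is realized in some model of the theory, and the omitting types property holds trivially.

**Proof of the Corollary.** Theorem A gives all the positive statements. Theorem C(1) excludes μ ≥ cf α. Theorem B excludes the star when α > ω, since its example uses only ¬, ∨, ∃ and ∗. Parts (2) and (3) of Theorem C give the matching bounds on the number of types. ∎
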